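\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,tikz,enumerate}

\title{Uniform Inseparability without Finite Precompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\renewcommand{\phi}{\varphi}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\simpa}{{\sim_{\PA}}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\ar}{\mathsf{arg}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\val}[1]{\overline{#1}}

\begin{document}

\maketitle

\begin{abstract}
We show that a uniformly effectively inseparable c.e.~equivalence relation need not be uniformly finitely precomplete. This settles a problem left open by Andrews, Lempp, Miller, Ng, San Mauro and Sorbi.
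Firstly, we characterise what has to be added to the first property to obtain the second.
Secondly, we construct a counterexample that is the word problem of a c.e.~abelian group.
Thirdly, we prove that computable isomorphism between uniformly effectively inseparable word problems is a universal $\Sigma^0_3$ equivalence relation.
Finally, we determine the sets of connectives for which the two properties agree on fragments of arithmetic.
\end{abstract}

\section{Introduction}

Provable equivalence in Peano Arithmetic, $\simpa$, is a computably enumerable equivalence relation, or \emph{ceer}. In the early 1980s, two of its properties were singled out for study. A ceer is \emph{uniformly effectively inseparable} (u.e.i.) iff any two distinct classes are effectively inseparable, uniformly in representatives of the classes \cite{Ber81}. It is \emph{uniformly finitely precomplete} (u.f.p.) iff, given a finite list and a program that may one day choose an item from it, we can name at once a number equivalent to the item that will be chosen \cite{Mon82}. The first property abstracts from Rosser's Theorem, the second from the availability of definition by cases.

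The u.f.p.~ceers have a good structure theory. By the work of Montagna and Bernardi \cite{Mon82,BM84}, a u.f.p.~ceer is computably isomorphic to $\simpa$ as soon as it has a \emph{diagonal function}, that is, a computable function moving every number out of its class.

Every u.f.p.~ceer is u.e.i. Andrews, Lempp, Miller, Ng, San Mauro and Sorbi \cite{ALMNSS14} came close to a converse. They proved that a ceer is u.e.i.~iff it is \emph{weakly} u.f.p., meaning that the condition above holds for lists of pairwise inequivalent numbers. Whether this proviso can be dropped was left open:
\begin{quote}
Is every u.e.i.~ceer u.f.p.?
\end{quote}
See \cite[Section 2]{AS21} for a statement of the problem and \cite{ABS17} for a survey of the area. The closest earlier results are positive, and are due to Andrews and Sorbi. The answer is yes for ceers with a \emph{strong} diagonal function, one that escapes any given finite set of classes \cite{AS18}. It is also yes for the word problems of c.e.~bounded lattices \cite{AS21}. Word problems of non-trivial groups always have a diagonal function but, as Nies and Sorbi point out \cite{NS18}, not obviously a strong one.

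In this paper, we show that the answer is no, even for word problems of abelian groups of exponent $2$ (Theorem~\ref{main}). Moreover, the isomorphism theorem of Montagna and Bernardi fails as badly as it can under the weaker hypothesis. The u.f.p.~ceers with a diagonal function form a single isomorphism type. On the u.e.i.~ceers with a diagonal function, computable isomorphism is a universal $\Sigma^0_3$ equivalence relation (Theorem~\ref{universal}). In the positive direction, we sharpen the result of \cite{AS18}: a diagonal function whose range misses just one class is enough (Theorem~\ref{missing}). Figure~\ref{fig} summarises the situation.

\subsection{Overview of the Paper}

Section~\ref{notions} fixes the terminology and collects the known facts that we use. Section~\ref{positive} contains the positive results, all of which come from one application of the Recursion Theorem. The counterexample is built in Section~\ref{counter}. In Section~\ref{types}, we refine the construction to study isomorphism types. In Section~\ref{fragments}, we return to provable equivalence and find the counterexample among sets of arithmetical sentences.

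A reader who only wants the solution of the problem can go from Section~\ref{notions} straight to Section~\ref{counter}. Sections~\ref{types} and~\ref{fragments} do not depend on each other.

\section{Notions and Basic Facts}\label{notions}

In this section, we define the properties under study and put them in a form that is convenient for self-referential arguments.

\subsection{Ceers}

As usual, $\phi_e$ is the $e$-th partial computable function and $\W_e$ is its domain. We say that \emph{$e$ outputs $d$} iff $\phi_e(0)\simeq d$. Finite sets are given by canonical indices and computable functions by programs. We use the Recursion Theorem in its version with parameters and with several simultaneous fixed points; see \cite{Soa87}.

All our ceers have at least two classes. For a ceer $E$, we write $[x]$ for the class of $x$ and $[D]$ for the union of the classes of the members of $D$. We define:
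\begin{itemize}
\item $E$ is \emph{u.e.i.} iff there is a partial computable $\chi$ such that, whenever $x$ and $y$ are inequivalent, $[x]\subseteq \W_i$, $[y]\subseteq \W_j$ and $\W_i\cap\W_j=\emptyset$, the computation $\chi(x,y,i,j)$ converges to a number outside $\W_i\cup\W_j$.
\item $E$ is \emph{u.f.p.} iff there is a total computable $\Theta$ such that, for all finite $D$, if $\phi_e(n)$ converges to a member of $[D]$, then $\Theta(D,e,n)\E\phi_e(n)$.
\item A \emph{diagonal function} for $E$ is a total $\delta$ with $\delta(x)\notin[x]$, for all $x$.
\item A \emph{strong diagonal function} for $E$ is a total $\Delta$ with $\Delta(D)\notin[D]$, for all finite $D$.
\end{itemize}
Diagonal functions of both kinds are taken to be computable, unless an oracle is mentioned. The ceer $E\times E$ relates two pairs iff $E$ relates them coordinatewise.

We write $E\cong E'$ iff some computable permutation carries $E$ to $E'$. Suppose that all classes of $E$ and $E'$ are infinite. Then, by Myhill's back-and-forth argument, $E\cong E'$ holds as soon as some computable function induces a bijection from the $E$-classes to the $E'$-classes \cite[Remark 1.2]{ABS17}. The classes of a u.e.i.~ceer are not computable, so they are infinite.

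\begin{thm}[Montagna \cite{Mon82}, Bernardi and Montagna \cite{BM84}]\label{montagna}
For any ceer $E$, we have $E\cong\simpa$ iff $E$ is u.f.p.~and has a diagonal function.
\end{thm}

\subsection{Selectors and Switches}

Consider a ceer $E$. We define:
\begin{itemize}
\item A \emph{selector} for a finite set $D$ is a total computable $F$ such that $F(e)\E d$ whenever $e$ outputs $d\in D$.
\item A \emph{switch} is a total computable $\sw$ such that $\sw(x_0,x_1,e)\E x_j$ whenever $e$ outputs $j\in\{0,1\}$.
\item A \emph{weak switch} is a total computable $\sw$ that satisfies the same condition for all inequivalent $x_0$ and $x_1$.
\end{itemize}
By renaming outputs, a switch amounts to a way of computing selectors for all sets $\{x_0,x_1\}$. Likewise, a weak switch yields selectors for the sets $\{x_0,x_1\}$ with $x_0$ and $x_1$ inequivalent.

\begin{prop}\label{basic}
Let $E$ be a ceer.
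\begin{enumerate}[a.]
\item $E$ is u.f.p.~iff, from any finite $D$, we can compute a selector for $D$.
\item $E$ is u.e.i.~iff it has a weak switch.
\item If $E$ is u.f.p.~and has a diagonal function, then it has a strong diagonal function.
\end{enumerate}
\end{prop}

\begin{proof}
(a). If $\Theta$ is as in the definition, then $e\mapsto\Theta(D,e,0)$ is a selector for $D$. Conversely, let $F_D$ be the selector computed from $D$. Given $D$, $e$ and $n$, let $e'$ be a program that computes $\phi_e(n)$, searches for an equivalent $d\in D$, and outputs $d$. We take $\Theta(D,e,n):=F_D(e')$.

(b). This is the two-element case of the characterisation in \cite{ALMNSS14}. We include a proof in Appendix~\ref{appendix}.

(c). Let $\delta$ be a diagonal function. Given $D$, let $F$ be a selector for the set $\{\delta(d)\mid d\in D\}$. By the Recursion Theorem, we effectively find an $e$ that searches for a $d\in D$ with $F(e)\E d$ and outputs $\delta(d)$ for the first one found. If the search succeeded, we would have $d\E F(e)\E\delta(d)$. So we can take $\Delta(D):=F(e)$.
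\end{proof}

In particular, every u.f.p.~ceer is u.e.i. The converse problem concerns the behaviour of a weak switch on two numbers that are discovered to be equivalent only after its value has been announced.

\section{The Union Lemma}\label{positive}

In this section, we show that, in a u.e.i.~ceer, a single known inequivalence allows us to combine two selectors. We then derive two characterisations.

\subsection{The Lemma}

The fixed point in our proof contains a clause that can never be executed, and its presence is what keeps two numbers apart. Kurahashi and Visser use the same device in their direct proof of Pour-El's theorem on effective incompleteness \cite[Theorem 3.1]{KV24}. For related arguments about ceers, see \cite{ALMNSS14,AS18}.

\begin{lem}[Union Lemma]\label{union}
Let $E$ be u.e.i. Suppose that $F_0$ and $F_1$ are selectors for $D_0$ and $D_1$, and that $c_0\in D_0$ and $c_1\in D_1$ are inequivalent. Then, from these data, we can compute a selector for $D_0\cup D_1$.
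\end{lem}

\begin{proof}
Let $\sw$ be a weak switch. Given $e$, we use the Recursion Theorem to find $e_0$, $e_1$ and $k$ whose outputs are governed by the procedure below. Here
\[
x_0:=F_0(e_0),\qquad x_1:=F_1(e_1),\qquad z:=\sw(x_0,x_1,k).
\]
These numbers are defined, since the three functions are total. The procedure enumerates $E$ and runs $e$.
\begin{enumerate}[1.]
\item Wait until we see $x_0\E x_1$, or $e$ outputs some $d\in D_0\cup D_1$. In the first case, go to (3). In the second case, choose $j$ with $d\in D_j$, let $k$ output $j$, and go to (2).
\item Wait until we see $x_0\E x_1$ or $z\E x_j$. In the first case, go to (3). In the second case, let $e_j$ output $d$, and stop.
\item Let $e_0$ output $c_0$, let $e_1$ output $c_1$, and stop.
\end{enumerate}
If we reached (3), neither $e_0$ nor $e_1$ would have been given an output before, and we would obtain $c_0\E x_0\E x_1\E c_1$. So (3) is never reached.

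Suppose $e$ outputs $d\in D_0\cup D_1$. Then we arrive at (2), and $k$ outputs $j$. Since $\sw$ is a weak switch, we have $x_0\E x_1$ or $z\E x_j$. Hence the wait in (2) ends, necessarily in the second case. Thus $e_j$ outputs $d$, and $z\E x_j\E d$. It follows that $e\mapsto z$ is a selector for $D_0\cup D_1$.
\end{proof}

\subsection{Two Characterisations}

\begin{thm}\label{char}
For any ceer $E$, the following are equivalent:
\begin{enumerate}[a.]
\item $E$ is u.f.p.
\item $E\times E$ is u.e.i.
\item $E$ has a switch.
\item $E$ is u.e.i.~and there is an $o$ such that, from any $x$, we can compute a selector for $\{x,o\}$.
\end{enumerate}
\end{thm}

\begin{proof}
``(a) to (b)''. By Proposition~\ref{basic}(a), $E$ has a switch. Applying it in both coordinates, we obtain a switch for $E\times E$.

\medskip
``(b) to (c)''. Let $\sw$ be a weak switch for $E\times E$, and fix inequivalent $o_0$ and $o_1$. The pairs $\langle x_0,o_0\rangle$ and $\langle x_1,o_1\rangle$ are never equivalent. So the first coordinate of $\sw(\langle x_0,o_0\rangle,\langle x_1,o_1\rangle,e)$ defines a switch for $E$.

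\medskip
``(c) to (d)''. This is immediate from Proposition~\ref{basic}(b).

\medskip
``(d) to (a)''. Fix $o'\notin[o]$. We compute a selector for $D\cup\{o,o'\}$ by recursion on the size of $D$. For empty $D$, we use a weak switch. To add an element $x$, we apply the Union Lemma to $D_0:=D\cup\{o,o'\}$ and $D_1:=\{x,o\}$, with $c_0:=o'$ and $c_1:=o$. A selector for a set is also one for its subsets, so Proposition~\ref{basic}(a) applies.
\end{proof}

In the next theorem, the equivalence of (a) and (b) is due to Andrews and Sorbi \cite{AS18}.

\begin{thm}\label{missing}
For any ceer $E$, the following are equivalent:
\begin{enumerate}[a.]
\item $E\cong\simpa$.
\item $E$ is u.e.i.~and has a strong diagonal function.
\item $E$ is u.e.i.~and has a diagonal function whose range misses some class.
\end{enumerate}
\end{thm}

\begin{proof}
``(a) to (b)''. By Theorem~\ref{montagna} and Proposition~\ref{basic}.

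\medskip
``(b) to (c)''. We take $\delta(x):=\Delta(\{x,0\})$.

\medskip
``(c) to (a)''. Suppose $\delta(x)\notin[x]\cup[o]$, for all $x$. A weak switch gives us selectors for $D_0:=\{x,\delta(x)\}$ and $D_1:=\{\delta(x),o\}$. The Union Lemma, with $c_0:=x$ and $c_1:=\delta(x)$, gives a selector for $\{x,\delta(x),o\}$. So $E$ is u.f.p.~by Theorem~\ref{char}, and we apply Theorem~\ref{montagna}.
\end{proof}

\section{The Counterexample}\label{counter}

We build a c.e.~vector space over the two-element field. Some of its generators, the gates, carry a promise to become equal either to zero or to a given vector, according to the output of a program. These promises provide a weak switch. A promise lapses when the given vector becomes zero, and the gate may then be set to any value. The main point is that we can spend this freedom on making another promise lapse. In this way, the freedom of a single variable can be passed along until it reaches any vector that depends on it.

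\subsection{Circuits}

A \emph{vector} is a finite subset of $\omega$, and $+$ is symmetric difference. Thus the vectors form a vector space $\mc V$ over the two-element field, with zero $\emptyset$. We treat equivalence relations on $\mc V$ as relations on $\omega$ via canonical indices.

\begin{defn}
A \emph{circuit} is a finite set $P\subseteq\omega$ of \emph{nodes}, each having one of three sorts: \emph{constant}, \emph{variable} or \emph{gate}. Every gate $g$ has a \emph{label} in $\omega$ and an \emph{argument} $\ar(g)\subseteq P$. We draw an edge from $g$ to each member of $\ar(g)$, and we demand that there are no directed cycles.
\end{defn}

A node $h$ will also stand for the vector $\{h\}$. Paths are directed and may have length $0$. For a circuit $P$, we define:
\begin{itemize}
\item A path \emph{from $u\subseteq P$} is a path whose first node is in $u$.
\item $u$ \emph{depends on $h$} iff there is a path from $u$ to $h$.
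\item $K\subseteq P$ is \emph{closed} iff $\ar(g)\subseteq K$, for all gates $g\in K$.
\end{itemize}

We change circuits in two ways.
\begin{itemize}
\item \emph{Adjunction.} We add, as a new node, the least number that has not been used so far. If it is a gate, its argument consists of old nodes.
\item \emph{Elimination $h:=r$.} Here $h$ is a variable or a gate, and $r\subseteq P$ does not depend on $h$. The associated \emph{substitution} is the linear map that sends $h$ to $r$ and fixes all other singletons. We remove $h$ and apply the substitution to the arguments of the remaining gates.
\end{itemize}
The substitution sends $u$ to $u+h+r$ if $h\in u$, and to $u$ otherwise. So it affects membership only for $h$ and for the nodes in $r$.

We check that an elimination produces a circuit. Let $C$ be the set of nodes on which $r$ depends. This set is closed and does not contain $h$. So its gates keep their arguments, and it stays closed. Every new edge ends in $r\subseteq C$. Hence a new cycle would lie within $C$, where nothing has changed. The same reasoning shows:
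\begin{enumerate}
\item[(\dag)] A path of the new circuit that ends outside $C$ avoids $C$, and is a path of the old circuit.
\end{enumerate}

\begin{lem}[Firing Lemma]\label{firing}
Let $a$ be a variable of a circuit $P$ and let $x\subseteq P$. We can effectively find a finite sequence of eliminations, with composite substitution $\sigma$, such that:
\begin{enumerate}[a.]
\item the first eliminated node is $a$, and each later one is a gate whose argument is $\emptyset$ at the time of its elimination;
\item $\sigma(x)=\sigma(a)$ or $\sigma(x)=\emptyset$;
\item if $K\subseteq P$ is closed and $a\notin K$, then no node of $K$ is eliminated, and hence no gate of $K$ has its argument changed.
\end{enumerate}
\end{lem}

\begin{proof}
If $x$ does not depend on $a$, the single elimination $a:=x$ suffices.

Suppose $x$ depends on $a$. We maintain a vector $u$, the image of $x$ under the substitutions made so far, and a node $h$ without outgoing edges on which $u$ depends. We start with $u=x$ and $h=a$. Let $Y$ be the set of nodes other than $h$ that lie on a path from $u$ to $h$.

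\begin{itemize}
\item Suppose $Y=\emptyset$. Then $h\in u$, and $u+h$ does not depend on $h$. We eliminate $h:=u+h$. This sends $u$ to $\emptyset$, and we stop.

\item Suppose $Y\neq\emptyset$. Since there are no cycles, we can choose $g\in Y$ without edges into $Y$. There is a path from $g$ to $h$, and its second node is not in $Y$. So $g$ is a gate and $h\in\ar(g)$. Let $r:=\ar(g)+h$. A node in $r$ with a path to $h$ would be in $Y$, so $r$ does not depend on $h$. We eliminate $h:=r$. The argument of $g$ becomes $\emptyset$. We continue with $g$ in the role of $h$, and with the image $u'$ of $u$.
\end{itemize}

We have to see that, in the second case, $u'$ depends on $g$ and the set $Y$ becomes smaller. Let $C$ be the set of nodes on which $r$ depends. Since $r$ does not depend on $h$, the sets $C$ and $Y$ are disjoint. An old path from $u$ to $g$ lies within $Y$, so the substitution does not affect the membership of any of its nodes in any vector. It therefore survives as a path from $u'$ to $g$. Conversely, consider a new path from $u'$ to $g$. By (\dag), it is an old path that avoids $C$. Its first node is not in $r$, so it was in $u$. Hence the path lies within $Y$. Thus the new $Y$ is contained in $Y\setminus\{g\}$, and the process terminates.

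Claims (a) and (b) are now clear. For (c), we note that $h\notin K$ holds throughout: it holds at the start, and the next node $g$ has an edge to $h$, while $K$ is closed.
\end{proof}

To \emph{fire $a$ at $x$} is to carry out any sequence of eliminations with the properties (a), (b) and (c).

\subsection{Runs}

Suppose that we start with the empty circuit and perform adjunctions and eliminations. A vector $v$ \emph{has a value} once all its members have been adjoined, whether or not they are still present. Its current value $\val v$ is the result of applying to $v$, in order, all substitutions made so far. This is a subset of the current circuit, and it depends linearly on $v$. Two values that have become equal stay equal. A gate that is adjoined with argument $\val v$ has the current value of $v$ as its argument for as long as it is present. By firing at $v$, we mean firing at $\val v$.

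The \emph{upkeep for $s$} consists of the following steps.
\begin{enumerate}[U1.]
\item For each $e\leq s$, and each $v$ with index at most $s$ that already has a value, adjoin a gate with label $e$ and argument $\val v$.
\item Adjoin a constant.
\item As long as there is a gate $g$ whose label outputs some $j\in\{0,1\}$ within $s$ steps, \emph{resolve} it: eliminate $g:=\emptyset$ if $j=0$, and $g:=\ar(g)$ if $j=1$.
\end{enumerate}
The eliminations in U3 are permitted, since there are no cycles.

\begin{defn}
A \emph{run} is a computable sequence of finite stages, starting from the empty circuit. Stage $s$ consists of adjunctions, firings and, for all sufficiently large $s$, the upkeep for $s$. The \emph{ceer of the run} relates $u$ and $v$ iff, at some time, $\val u=\val v$.
\end{defn}

By U2, every vector eventually has a value. So the ceer $E$ of a run is a c.e.~congruence on $\mc V$. In other words, it is the word problem of a c.e.~abelian group of exponent $2$. Constants are never eliminated, so a constant $c$ is not equivalent to $\emptyset$. Hence $v\mapsto v+c$ is a diagonal function. We note that this function respects $E$.

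\begin{lem}\label{runuei}
The ceer of any run is u.e.i.
\end{lem}

\begin{proof}
Given $v_0$, $v_1$ and $e$, let $g$ be the first gate adjoined in U1 for the number $e$ and the vector $v_0+v_1$. We put $\sw(v_0,v_1,e):=v_0+g$. This function is total and computable.

Suppose that $v_0$ and $v_1$ are inequivalent and that $e$ outputs $j\in\{0,1\}$. The argument of $g$ is the value of $v_0+v_1$, so it is never $\emptyset$. By Lemma~\ref{firing}(a), no firing eliminates $g$. Hence $g$ is eventually resolved. We get $g\E\emptyset$ if $j=0$, and $g\E v_0+v_1$ if $j=1$. In both cases, $v_0+g\E v_j$. Thus $\sw$ is a weak switch, and we apply Proposition~\ref{basic}(b).
\end{proof}

\subsection{The Theorem}

\begin{thm}\label{main}
There is a ceer that is u.e.i.~but not u.f.p. It can be taken to be the word problem of a c.e.~abelian group of exponent $2$.
\end{thm}

\begin{proof}
We define a run. At stage $s$, we adjoin a variable $a_s$ and perform the upkeep for $s$. Then we consider, in turn, each $i\leq s$ for which $a_i$ has not been fired. If $\phi_i$, applied to the vector $a_i$, converges within $s$ steps to a vector that has a value, we fire $a_i$ at that vector. This is possible, since a variable disappears only when it is itself fired.

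The ceer $E$ of this run is u.e.i.~by Lemma~\ref{runuei}, and it has a diagonal function. Suppose it were u.f.p. By Proposition~\ref{basic}(c), there would be a total $\phi_i$ with $\phi_i(v)\notin[v]\cup[\emptyset]$, for all $v$. However, $a_i$ is eventually fired at $\phi_i(a_i)$. By Lemma~\ref{firing}(b), we obtain $\phi_i(a_i)\in[a_i]\cup[\emptyset]$, a contradiction.
\end{proof}

Combining this with Section~\ref{positive}, we find:

\begin{cor}
The square of a u.e.i.~ceer need not be u.e.i. Moreover, the condition on the range cannot be omitted from Theorem~\ref{missing}\textup(c\textup), even for diagonal functions that respect the ceer.
\end{cor}

The implications are displayed in Figure~\ref{fig}. None of the one-way arrows can be reversed. For two of them, this is Theorem~\ref{main}. For the other two, it follows from the known existence of u.f.p.~ceers without a diagonal function, such as the precomplete ones \cite{ABS17}.

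\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\scriptsize,align=center}]
\node (PA) at (0,2.6) {$E\cong\simpa$};
\node (M) at (4.2,2.6) {u.e.i.~with a diagonal\\ function missing a class};
\node (F) at (0,1.3) {u.f.p.};
\node (S) at (-3.2,1.3) {$E\times E$ is u.e.i.};
\node (D) at (4.2,1.3) {u.e.i.~with a\\ diagonal function};
\node (U) at (2.1,0) {u.e.i.};
\draw [<->, double] (PA)--(M);
\draw [<->, double] (S)--(F);
\draw [->, double] (PA)--(F);
\draw [->, double] (M)--(D);
\draw [->, double] (F)--(U);
\draw [->, double] (D)--(U);
\end{tikzpicture}
\caption{Properties of a ceer $E$}\label{fig}
\end{figure}

\section{Isomorphism Types}\label{types}

In this section, we measure how far Theorem~\ref{montagna} is from holding for u.e.i.~ceers. For this, we need a way of keeping vectors inequivalent.

A \emph{moment} of a run is a point in time that is not in the middle of a firing. A moment $t$ is \emph{calm} iff every variable that is fired after $t$ is also adjoined after $t$.

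\begin{lem}\label{calm}
Suppose that $t$ is calm, $v$ has a value at $t$, and the constant $c$ is adjoined after $t$. Then $v$ and $c$ are inequivalent.
\end{lem}

\begin{proof}
At any moment from $t$ on, let $K$ be the set of nodes that were adjoined before $t$ and are still present. We claim that $K$ is closed and that $\val v\subseteq K$. This is true at $t$. Adjunctions do not affect the claim. Neither do firings, by Lemma~\ref{firing}(c), or resolutions of gates outside $K$. Resolving a gate in $K$ replaces it by a subset of $K$. This proves the claim. Since $c$ is never in $K$ and is its own value, we never have $\val v=\val c$.
\end{proof}

\subsection{The Cost of a Strong Diagonal Function}

We first show that the failure of finite precompleteness can have any c.e.~degree. The argument for ``(b) to (a)'' follows the pattern of the proof of Arslanov's completeness criterion; see \cite{Soa87}.

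\begin{thm}\label{degrees}
From an index of a c.e.~set $A$, we can compute a run whose ceer $E_A$ has the following property. For any c.e.~set $B$, the following are equivalent:
\begin{enumerate}[a.]
\item $A\leq_{\sf T}B$.
\item $B$ computes a strong diagonal function for $E_A$.
\end{enumerate}
\end{thm}

\begin{proof}
We enumerate $A$ so that at most one number enters at each stage. Let $(\Gamma_m,B_m)_{m\in\omega}$ be an effective list of all pairs of a Turing functional and an enumerated c.e.~set, in which each pair of indices occurs infinitely often. At the end of stage $s$, certain variables $a_0,\dots,a_s$ will serve as \emph{markers}. Stage $s$ has two parts.
\begin{enumerate}[1.]
\item Suppose a number $n<s$ enters $A$ at this stage. For $m=n,\dots,s-1$ in turn, if $\Gamma_m^{B_{m,s}}(a_m)$ converges within $s$ steps to a vector that has a value, we fire $a_m$ at that vector. Fired or not, $a_n,\dots,a_{s-1}$ cease to be markers.
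\item For each $m\leq s$ that lacks a marker, we adjoin a new variable as $a_m$. Then we perform the upkeep for $s$.
\end{enumerate}

``(a) to (b)''. Given a finite set $D$ of vectors, we find a stage $s_0$ by the end of which they all have values. With oracle $A$, we determine whether some number $\leq s_0$ enters $A$ after stage $s_0$. If not, let $t$ be the end of stage $s_0$. If so, let $t$ be the moment between the two parts of the last stage at which this happens. The markers in place at $t$ have indices $\leq s_0$, so they are never fired. No other variable present at $t$ will become a marker. Thus $t$ is calm. Let $\Delta(D)$ be the first constant adjoined after $t$. By Lemma~\ref{calm}, $\Delta$ is a strong diagonal function, and it is computable from $A$.

\medskip
``(b) to (a)''. From (b), we obtain a total $\delta=\Gamma^B$ with $\delta(v)\notin[v]\cup[\emptyset]$, for all $v$. Given $n$, we choose $m\geq n$ with $(\Gamma_m,B_m)=(\Gamma,B)$. With oracle $B$, we search for a stage $s\geq m$ at the end of which the current marker $a_m$ satisfies:
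\begin{itemize}
\item the computation $\Gamma^B(a_m)$ takes at most $s$ steps, and $B_s$ agrees with $B$ below its use;
\item the vector $\delta(a_m)$ has a value.
\end{itemize}
There is such a stage, since the $m$-th marker is replaced only finitely often. If a number $\leq m$ entered $A$ after stage $s$, then, on the first such occasion, $a_m$ would be fired at $\delta(a_m)$. This would give $\delta(a_m)\in[a_m]\cup[\emptyset]$. Hence $n\in A$ iff $n$ has entered $A$ by the end of stage $s$.
\end{proof}

\begin{cor}
The ceer $E_A$ is u.f.p.~iff $A$ is computable. If $E_A\cong E_B$, then $A\equiv_{\sf T}B$.
\end{cor}

\begin{proof}
Since $E_A$ is u.e.i.~and has a diagonal function, it is u.f.p.~iff it has a computable strong diagonal function, by Proposition~\ref{basic}(c) and Theorems~\ref{missing} and~\ref{montagna}. For the second claim, we transfer strong diagonal functions along the isomorphism.
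\end{proof}

In particular, although every $E_{\W_i}$ is u.e.i., the set of $i$ for which it is u.f.p.~is $\Sigma^0_3$-complete.

\subsection{Links}

We now prepare for building isomorphisms between the ceers of different runs. Let $P$ and $Q$ be the current circuits of two runs. We define:
\begin{itemize}
\item A \emph{link} is a bijection $\pi$ from a closed subset of $P$ to a closed subset of $Q$ that preserves sorts and labels and satisfies $\ar(\pi(g))=\pi[\ar(g)]$.
\item $\pi$ is \emph{full} iff its domain is $P$ and its range is $Q$.
\item $\pi$ \emph{matches} $u$ with $v$ iff $u$ has a value $\val u\subseteq\mathrm{dom}(\pi)$ in the first run, and $v$ has the value $\pi[\val u]$ in the second.
\end{itemize}
A link \emph{survives} a change of the circuits iff its restriction to the remaining nodes is again a link, and still matches every pair that was matched before.

\begin{lem}\label{survive}
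A link survives each of the following changes:
\begin{enumerate}[a.]
\item an adjunction on either side;
\item the upkeep for $s$, performed on both sides;
\item the firing of a variable outside its domain on the first side, or outside its range on the second;
\item if the link is full, a firing on one side together with its image under the link on the other.
\end{enumerate}
\end{lem}

\begin{proof}
Cases (a) and (d) are immediate, and (c) follows from Lemma~\ref{firing}(c).

For (b), only U3 needs attention. Let $\sigma$ be the composite substitution of U3 on the first side, and let $\ar$ denote the arguments just before U3. Whether and how a gate is resolved depends only on its label. We have $\sigma(h)=h$ if $h$ is not resolved, $\sigma(h)=\emptyset$ if $h$ is resolved with output $0$, and $\sigma(h)=\sigma(\ar(h))$ if $h$ is resolved with output $1$. The same equations hold for the substitution $\sigma'$ on the second side. By induction along the acyclic graph, we obtain $\sigma(h)\subseteq\mathrm{dom}(\pi)$ and $\pi[\sigma(h)]=\sigma'(\pi(h))$, for all $h\in\mathrm{dom}(\pi)$. The new arguments and values are the images of the old ones under $\sigma$ and $\sigma'$, so the claim follows by linearity.
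\end{proof}

Any link $\pi$ can be extended to a full one by adjunctions. We adjoin to $Q$ a copy of each node of $P$ outside $\mathrm{dom}(\pi)$, treating every gate after the members of its argument. Then we do the same in the other direction.

Suppose, more generally, that circuits are placed at the vertices of a forest with finitely many edges, and that each edge carries a link. If all links are full, we can \emph{mirror} an adjunction or a firing in one circuit, by repeating it in every circuit of the same component. The operation is transported along the unique connecting paths, and the links, adjusted accordingly, stay full. If the links are not full, we can \emph{synchronise} the forest, that is, make them full by adjunctions. To do so, we treat the edges one at a time as above, mirroring each adjunction along the edges already treated.

\subsection{The Isomorphism Problem}

Computable isomorphism of ceers is a $\Sigma^0_3$ relation on their indices. The next theorem shows that every $\Sigma^0_3$ equivalence relation is computably reducible to its restriction to u.e.i.~ceers with a diagonal function. The corresponding result for computable isomorphism of c.e.~sets is due to Fokina, Friedman and Nies \cite{FFN12}. As is usual for such results, we use a tree of guesses at $\Pi^0_2$ facts.

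\begin{thm}\label{universal}
Let $S$ be a $\Sigma^0_3$ equivalence relation on $\omega$. There is a computable sequence of runs, with ceers $E_y$, such that $y\mathrel S z$ iff $E_y\cong E_z$.
\end{thm}

\begin{proof}
We code triples bijectively, in such a way that $y,z\leq\langle y,z,i\rangle$. We choose uniformly c.e.~sets $X_k$ such that $y\mathrel S z$ iff $X_{\langle y,z,i\rangle}$ is infinite for some $i$. We write $P_y$ for the current circuit of run $y$.

\medskip
\emph{The strategies.} To each binary string $\alpha$, we assign a forest $\mc F_\alpha$ with vertex set $\omega$. The forest of the empty string has no edges. Let $\alpha$ have length $\langle y,z,i\rangle$. We call $\alpha$ \emph{open} iff $y$ and $z$ lie in different components of $\mc F_\alpha$. In that case, $\mc F_{\alpha0}$ is $\mc F_\alpha$ plus an edge between $y$ and $z$, which is \emph{owned} by $\alpha0$. Otherwise, $\mc F_{\alpha0}=\mc F_\alpha$. We always put $\mc F_{\alpha1}=\mc F_\alpha$.

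The owner of an edge maintains a link between the two circuits concerned, which is empty at first. The edges of $\mc F_\alpha$ are those owned by the initial segments of $\alpha$, including $\alpha$ itself, and they carry the links of these owners.

An open $\alpha$ of length $\langle y,z,i\rangle$ also has a task, which consists of three steps.
\begin{enumerate}[T1.]
\item Adjoin a variable $a$ to $P_y$, and mirror this along $\mc F_\alpha$. We call $a$ and these copies the \emph{variables of $\alpha$}.
\item When $\phi_i(a)$ and $\phi_i(\emptyset)$ have converged and have values in run $z$, adjoin a constant $c$ to $P_z$.
\item When a vector $x$ has been found that has a value in run $y$ and satisfies $\phi_i(x)=c$, fire $a$ at $x$, and mirror this along $\mc F_\alpha$.
\end{enumerate}

We say that $\beta$ has \emph{higher priority} than $\alpha$ iff $\beta$ is a proper initial segment of $\alpha$ or branches off to the left of $\alpha$, where $0$ is to the left of $1$. To \emph{cancel} a string is to reset its link to the empty link and its task to the beginning.

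\medskip
\emph{The construction.} At stage $s$, we first perform the upkeep for $s$ in all runs $y\leq s$. Then we visit strings of increasing length, starting with the empty one. Suppose we visit $\alpha$, of length $k$. If $k=s$, we stop. Otherwise, we synchronise $\mc F_\alpha$. If $\alpha$ can now take the next step of its task, with searches and computations bounded by $s$, it does so and we stop. If not, we go on. We visit $\alpha0$ if it has never been visited or $X_k$ has grown since its last visit, and we visit $\alpha1$ otherwise. When we stop at a string, we cancel all strings of lower priority.

Stage $s$ only involves runs $y\leq s$, so each upkeep is performed on both sides of every non-empty link. Cancelling a string also cancels its extensions. Hence, until $\alpha$ is cancelled, the links of $\mc F_\alpha$ continue to connect the variables of $\alpha$ with each other. By induction on the stages, the variables fired in T3 are therefore exactly the variables of $\alpha$, and no other string has eliminated them. So the construction is well defined and produces runs.

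\medskip
\emph{Claim 1. A link survives all changes until its owner is cancelled.}
Extending a link preserves matches. By Lemma~\ref{survive}(a) and (b), it remains to consider step T3 of some string $\alpha$. Let $\beta$ be the owner of the link. If $\beta$ has lower priority than $\alpha$, it is cancelled. If $\beta$ is an initial segment of $\alpha$, the link has just been made full. Either both its ends are in the component where the firing is mirrored, so that Lemma~\ref{survive}(d) applies, or neither is. Finally, let $\beta$ be to the left of $\alpha$. The link of $\beta$ grows only at stages when $\beta$ is visited, and $\alpha$ is cancelled at each of these. So the variables of $\alpha$ were adjoined after the link last grew, and Lemma~\ref{survive}(c) applies.

\medskip
Let $f(k):=0$ if $X_k$ is infinite, and $f(k):=1$ otherwise.

\medskip
\emph{Claim 2. Every initial segment of $f$ is visited infinitely often and cancelled finitely often.}
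This is true of the empty string. Suppose it is true of the initial segment $\alpha$ of length $k$. After its last cancellation, $\alpha$ takes at most three steps. So, at almost every visit to $\alpha$, we go on to $\alpha0$ or $\alpha1$. We go to $\alpha0$ infinitely often iff $X_k$ is infinite. Hence $\alpha f(k)$ is visited infinitely often, and only finitely many stages stop at a string of higher priority.

\medskip
\emph{Claim 3. If $y\mathrel S z$, then $E_y\cong E_z$.}
Choose $k=\langle y,z,i\rangle$ with $X_k$ infinite. Then $y$ and $z$ are connected in the forest of the initial segment of $f$ of length $k+1$. Since $\cong$ is an equivalence relation, we may assume that they are joined by a single edge, owned by an initial segment $\beta$ of $f$.

Let $u\mathrel R v$ iff the link of $\beta$ matches $u$ with $v$ at the end of some stage after the last cancellation of $\beta$. This relation is c.e. By Claim 1, a pair once matched stays matched. By Claim 2, the link is made full infinitely often. So every $u$ is related to some $v$, and conversely. Suppose $u\mathrel R v$ and $u'\mathrel R v'$. Links are injective, so, at all sufficiently late stages, $u$ and $u'$ have the same value iff $v$ and $v'$ do. Thus $R$ induces a bijection between the classes, and we obtain $E_y\cong E_z$.

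\medskip
\emph{Claim 4. If $E_y\cong E_z$, then $y\mathrel S z$.}
Suppose that $\phi_i$ is an isomorphism from $E_y$ to $E_z$, while $y\mathrel S z$ fails. Let $\alpha$ be the initial segment of $f$ of length $\langle y,z,i\rangle$. Every edge of $\mc F_\alpha$ joins $S$-equivalent numbers, so $\alpha$ is open. Since $\phi_i$ is a permutation, $\alpha$ completes its task after its last cancellation. Let $a$, $c$ and $x$ be the objects that it uses, and let $t$ be the moment just before $c$ is adjoined.

We verify that $t$ is calm in run $z$. Strings of higher priority than $\alpha$ take no more steps. The string $\alpha$ fires nothing in $P_z$, since $z$ is outside the component of $y$. Strings of lower priority are cancelled directly after T2, so any variable that they fire later is adjoined after $t$.

By Lemma~\ref{calm}, the constant $c=\phi_i(x)$ is $E_z$-equivalent to neither $\phi_i(a)$ nor $\phi_i(\emptyset)$. By T3, however, $x$ is $E_y$-equivalent to $a$ or to $\emptyset$. This contradicts the choice of $\phi_i$.
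\end{proof}

\section{Fragments of Arithmetic}\label{fragments}

In this section, we ask when the two properties can come apart for provable equivalence on a restricted set of sentences.

Let $T$ be a consistent c.e.~theory whose provable and refutable sentences are effectively inseparable, for example $\PA$. A \emph{fragment} is a c.e.~set of sentences that contains $\top$ and $\bot$ and is closed under $T$-provable equivalence. We call it u.e.i., or u.f.p., iff $T$-provable equivalence on it, transferred to $\omega$ by a computable bijection, has that property. A \emph{connective} is a function $\{0,1\}^n\to\{0,1\}$, acting on sentences through a fixed propositional formula. It is \emph{affine} iff it is given by a polynomial of degree at most $1$ modulo $2$. For example, $\neg$ and $\leftrightarrow$ are affine, while $\wedge$, $\vee$ and $\to$ are not.

Andrews and Sorbi \cite{AS21} proved that a fragment closed under both $\wedge$ and $\vee$ is u.f.p.~as soon as the classes of $\top$ and $\bot$ in it are effectively inseparable. For u.e.i.~fragments, we can say exactly which connectives are needed. We use the following embedding theorem.

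\begin{thm}[Pour-El and Kripke \cite{PK67}; see also \cite{MS85}]\label{embedding}
Let $U$ be a consistent c.e.~set of propositional formulas in the atoms $p_0,p_1,\dots$. There is a computable substitution $(\cdot)^\ast$ of $T$-sentences for the atoms such that $U\vdash\psi$ iff $T\vdash\psi^\ast$, for all propositional $\psi$.
\end{thm}

\begin{thm}
For any set $\mc C$ of connectives, the following are equivalent:
\begin{enumerate}[a.]
\item Every u.e.i.~fragment that is closed under $\mc C$ is u.f.p.
\item $\mc C$ contains a connective that is not affine.
\end{enumerate}
\end{thm}

\begin{proof}
``(a) to (b)''. We construct a fragment, closed under all affine connectives, that is u.e.i.~but not u.f.p. Let $E$ be the ceer of Theorem~\ref{main} and let $c$ be one of its constants. For a vector $v$, let $\psi_v$ be the sum modulo $2$ of the atoms $p_n$ with $n\in v$, where $\psi_\emptyset$ is $\bot$. We put
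\[
U:=\{\neg\,\psi_v\mid v\E\emptyset\}\cup\{p_c\}.
\]
The models of $U$ correspond to the linear functionals $\lambda$ on $\mc V/E$ with $\lambda([c])=1$. Since $[c]$ is not zero, $U$ is consistent. A non-zero $w\in\mc V/E$ is either equal to $[c]$ or linearly independent of it, so some such $\lambda$ has $\lambda(w)=1$. Hence $U\vdash\psi_u\leftrightarrow\psi_v$ iff $u\E v$.

We apply Theorem~\ref{embedding}. Let $\mc X$ be the set of sentences that are $T$-provably equivalent to some $\psi_v^\ast$. This is a fragment, since $\psi_\emptyset^\ast$ is refutable and $p_c^\ast$ is provable. It is closed under addition modulo $2$, and so under all affine connectives. The map $v\mapsto\psi_v^\ast$ induces a bijection between the classes, so the ceer of $\mc X$ is computably isomorphic to $E$.

\medskip
``(b) to (a)''. Let $\mc X$ be a u.e.i.~fragment closed under a non-affine connective. We begin with the familiar reduction from the proof of Post's completeness criterion. We write the connective as a multilinear polynomial modulo $2$ and choose, among its monomials of degree at least $2$, one of least degree. We set the variables outside this monomial to $0$, and all but two of those inside it to $1$. The result has the form
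\[
q(x,y)=x(y+\alpha)+\beta y+\gamma.
\]
The function $q(x,\alpha)$ is constant, and $q(x,\alpha+1)$ is $x$ or $x+1$. So the connective $q'(x,y):=q(q(x,\alpha+1),y)$ satisfies $q'(x,\alpha+1)=x$, while $q'(x,\alpha)$ is constant. Let $o\in\{\bot,\top\}$ be the sentence for this constant. Since $\mc X$ contains $\bot$ and $\top$, it is closed under $q'$.

Let $\sw$ be a weak switch for $\mc X$ and let $\theta\in\mc X$. Given $e$, let $e'$ output $\alpha+1$ modulo $2$ if $e$ outputs $\theta$, and $\alpha$ if $e$ outputs anything else. Then
\[
e\mapsto q'\bigl(\theta,\sw(\bot,\top,e')\bigr)
\]
is a selector for $\{\theta,o\}$, computed from $\theta$. By Theorem~\ref{char}, $\mc X$ is u.f.p.
\end{proof}

We end with a question. Let us call $E'$ a \emph{quotient} of $E$ iff some computable function induces a surjection from the $E$-classes to the $E'$-classes. Bernardi and Montagna \cite{BM84} showed that the u.f.p.~ceers are exactly the ceers that are quotients of $\simpa$. By Theorem~\ref{main}, $\simpa$ does not play this role for the u.e.i.~ceers.

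\begin{prob}
Is there a u.e.i.~ceer of which every u.e.i.~ceer is a quotient?
\end{prob}

\appendix

\section{Weak Switches and Inseparability}\label{appendix}

We prove Proposition~\ref{basic}(b), which is contained in \cite{ALMNSS14}. The argument is a uniform version of Smullyan's classical analysis of effectively inseparable pairs.

Suppose $\sw$ is a weak switch. Given $x_0$, $x_1$, $i_0$ and $i_1$, we use the Recursion Theorem to find an $e$ that searches for a $j\in\{0,1\}$ such that $z:=\sw(x_0,x_1,e)$ is in $\W_{i_j}$, and outputs $1-j$ for the first one found. Suppose that $x_0$ and $x_1$ are inequivalent, and that $\W_{i_0}$ and $\W_{i_1}$ are disjoint supersets of $[x_0]$ and $[x_1]$. If the search found $j$, we would have $z\in[x_{1-j}]\subseteq\W_{i_{1-j}}$, contradicting disjointness. So $\chi(x_0,x_1,i_0,i_1):=z$ witnesses that $E$ is u.e.i.

Conversely, let $\chi$ witness that $E$ is u.e.i. Given $x_0$, $x_1$ and $e$, we use the Recursion Theorem to find $i_0$ and $i_1$ such that, for $j\in\{0,1\}$,
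\[
\W_{i_j}=[x_j]\cup\{z\mid\chi(x_0,x_1,i_0,i_1)\simeq z\text{ and $e$ outputs $1-j$}\}.
\]
Suppose $x_0$ and $x_1$ are inequivalent. If $\chi(x_0,x_1,i_0,i_1)$ diverged, the two sets would be the disjoint classes $[x_0]$ and $[x_1]$, which forces convergence. So it converges, say to $z$. If $e$ outputs $j$, then $\W_{i_j}=[x_j]$ and $\W_{i_{1-j}}=[x_{1-j}]\cup\{z\}$. Since $z$ lies in their union, these sets cannot be disjoint. Hence $z\E x_j$.

To compute $\sw(x_0,x_1,e)$ on arbitrary arguments, we run $\chi(x_0,x_1,i_0,i_1)$ while enumerating $E$. We return its value if it converges first, and $x_0$ if we first see $x_0\E x_1$. By the above, this is a total function and a weak switch.

\end{document}
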